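# Finiteness of tangential homotopy types in pinched negative curvature via straight simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Belegradek's theorem that complete $n$-manifolds with given negative curvature bounds and a given fundamental group have only finitely many tangential homotopy types. The proof integrates Chern–Weil forms over straight simplices. It needs no hypothesis on splittings or nilpotent subgroups of the group, and for the fundamental group of a finite aspherical complex it bounds the number of types by a polynomial in the pinching.

## §1. Introduction

A complete manifold of negative curvature is aspherical, so its fundamental group tells us its homotopy type. For an open manifold the group says much less about the tangent bundle. Indeed, by a theorem of Anderson [1], every vector bundle over a closed negatively curved manifold has a pinched negatively curved total space. Belegradek [4] discovered that most of this freedom disappears once the curvature bounds are fixed.

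Fix a group $\Gamma$, an integer $n\ge2$ and real numbers $a\le b<0$. We write $\mathcal M_{a,b,\Gamma,n}$ for the class of connected $n$-manifolds that have fundamental group isomorphic to $\Gamma$ and carry a complete metric with $a\le\sec\le b$. A homotopy equivalence $h\colon N\to N'$ of $n$-manifolds is *tangential* if $h^*TN'$ is stably isomorphic to $TN$.

**Theorem 1.1.** *If $\Gamma$ is the fundamental group of a finite aspherical complex, then $\mathcal M_{a,b,\Gamma,n}$ contains only finitely many tangential homotopy types. Their number is at most $C\,(a/b)^d$, where $C$ depends only on $\Gamma$ and $n$, and*
$$d=\sum_{k\ge1}2k\,\dim H_{4k}(\Gamma;\mathbb Q).$$

The finiteness assertion is [4, Theorem 1.1], where $\Gamma$ is further assumed to be not virtually nilpotent and to have no splitting over a virtually nilpotent subgroup. Theorem 1.1 also gives Corollaries 1.2 and 1.3 of [4]. The most general finiteness statements for $\mathcal M_{a,b,\Gamma,n}$ in that paper, Corollary 5.6 and Theorem 6.7, allow an infinite complex with finitely generated $\widetilde{KO}$-group. They are special cases of the next result.

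**Theorem 1.2.** *If the group $\widetilde{KO}(K(\Gamma,1))$ is countable, then $\mathcal M_{a,b,\Gamma,n}$ contains only finitely many tangential homotopy types.*

The argument of [4], which is taken up again in [5], studies a sequence of actions of $\Gamma$ on Hadamard manifolds. If the sequence diverges, the Bestvina–Paulin construction gives an action on a real tree, and the Rips machine gives a splitting of $\Gamma$. Otherwise, the Margulis lemma and an equivariant compactness theorem for Riemannian manifolds give a limit, and the tangent bundles stabilize along a subsequence. As noted in [5], this yields no explicit count.

We use none of these tools and take no limit of metrics or actions. A straight simplex of dimension at least two has bounded volume, however long its edges are. The Chern–Weil forms are bounded because the curvature is. Hence the characteristic numbers of $TN$ on a fixed cycle are bounded integers, and finitely many such integers determine a stable bundle up to finite ambiguity.

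A small change in the argument gives the following theorem. It was proved in [5, Theorem 1.2] for finitely presented groups whose nilpotent subgroups have cohomological dimension at most two.

**Theorem 1.3.** *Suppose that $H_{4k}(\Gamma;\mathbb Q)$ is finite-dimensional for all $k\ge1$. For every $n$ there is an $\varepsilon>0$ such that the rational Pontrjagin classes of all manifolds in $\mathcal M_{-1-\varepsilon,-1,\Gamma,n}$ vanish.*

The ingredients are classical. Straightening is due to Thurston [14] and Gromov [8], and the volume bound in variable curvature is due to Inoue and Yano [9]. Integration over straight simplices is the standard way to obtain bounded cocycles from bounded forms [8], [3], [6]. Bounding a characteristic number by the number of simplices in a cycle goes back to Milnor [10]. That characteristic classes determine a bundle up to finite ambiguity is folklore; see the appendix of [5]. Our contribution is the observation that these facts together prove the finiteness theorem, and we know of no earlier proof along these lines. We include proofs of the volume bound and of the finite ambiguity, and we use no result of [4] or [5].

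**Synopsis of the paper.** Section 2 bounds the volume of straight simplices. Section 3 contains the K-theory, and Section 4 the estimate for characteristic numbers. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

## §2. Straight simplices

In this section $N$ is a complete manifold with $\sec\le-1$, and $X$ is its universal cover. By the Cartan–Hadamard theorem, $\exp_p\colon T_pX\to X$ is a diffeomorphism for each $p\in X$.

**2.1. Straightening.** Let $e_0,\dots,e_m$ be the vertices of the standard simplex $\Delta^m$. Write its points as $(1-t)e_0+ty$, where $t\in[0,1]$ and $y$ lies in the face $\Delta^{m-1}$ opposite to $e_0$. Put $\varphi(t)=e^{1-1/t}$ for $t>0$ and $\varphi(0)=0$.

For $x_0,\dots,x_m\in X$, the *straight simplex* $[x_0,\dots,x_m]\colon\Delta^m\to X$ is defined inductively by $[x_0]=x_0$ and
$$[x_0,\dots,x_m]\big((1-t)e_0+ty\big)=\exp_{x_0}\!\Big(\varphi(t)\,\exp_{x_0}^{-1}\big([x_1,\dots,x_m](y)\big)\Big).$$
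This is the geodesic cone from $x_0$ over $[x_1,\dots,x_m]$. The function $\varphi$ serves only to make it smooth at $e_0$: the derivatives of a smooth function of $y$ grow at most like powers of $1/t$, while $\varphi$ vanishes to infinite order at $0$. The construction commutes with isometries, and by induction the $i$-th face of $[x_0,\dots,x_m]$ is $[x_0,\dots,\hat x_i,\dots,x_m]$.

Given a singular simplex $\sigma$ in $N$, choose a lift $\tilde\sigma$ to $X$ and let $\operatorname{str}\sigma$ be the projection to $N$ of $[\tilde\sigma(e_0),\dots,\tilde\sigma(e_m)]$. The geodesic homotopy from $\tilde\sigma$ to this straight simplex is compatible with faces and with deck transformations. The prism construction therefore shows that $\operatorname{str}$ is a chain map homotopic to the identity. In particular, every singular cycle $\sum n_j\sigma_j$ is homologous to the smooth cycle $\sum n_j\operatorname{str}\sigma_j$.

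The *volume* of a smooth simplex $\sigma$ is the integral over $\Delta^m$ of its Jacobian $|\partial_1\sigma\wedge\dots\wedge\partial_m\sigma|$.

**Lemma 2.2** (Inoue–Yano [9])**.** *If $m\ge2$, every straight $m$-simplex in $X$ has volume at most $\pi$.*

*Proof.* Put $p=x_0$, $r=d(p,\cdot)$ and $\tau=[x_1,\dots,x_m]$. For a tangent vector $v$ at a point other than $p$, let $v^\perp$ be its component orthogonal to $\nabla r$. At $p$ we set $v^\perp=0$. Away from $p$, the Hessian comparison theorem [13, Chapter 6] gives
$$\operatorname{Hess}r(v,v)\ \ge\ \coth(r)\,|v^\perp|^2\ \ge\ |v^\perp|^2.\tag{1}$$
Let $J$ be a normal Jacobi field with $J(0)=0$ along a unit speed geodesic starting at $p$. Then $(|J|^2)'=2\operatorname{Hess}r(J,J)\ge2|J|^2$, so
$$|J(u)|\le e^{u-\rho}\,|J(\rho)|\qquad\text{for }0\le u\le\rho.\tag{2}$$

Reparametrize the simplex as $c(s,y)=\exp_p(s\exp_p^{-1}\tau(y))$, with $(s,y)\in[0,1]\times\Delta^{m-1}$. Fix $y$ and put $\rho=r(\tau(y))$. If $\rho=0$, then $\partial_sc=0$ and the Jacobian of $c$ vanishes. Otherwise $\partial_sc$ is radial of length $\rho$, and the fields $(\partial_{y_i}c)^\perp$ are normal Jacobi fields that vanish at $p$ and end at $(\partial_i\tau)^\perp$. By (2), the linear map $J(\rho)\mapsto J(s\rho)$ has norm at most $e^{(s-1)\rho}$. The Jacobian of $c$ is therefore at most
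$$\rho\,e^{(m-1)(s-1)\rho}\,\big|(\partial_1\tau)^\perp\wedge\dots\wedge(\partial_{m-1}\tau)^\perp\big|.$$
Integrating in $s$ and then in $y$, we obtain
$$\operatorname{vol}[x_0,\dots,x_m]\ \le\ \frac1{m-1}\int_{\Delta^{m-1}}\big|(\partial_1\tau)^\perp\wedge\dots\wedge(\partial_{m-1}\tau)^\perp\big|\ \le\ \frac{\operatorname{vol}\tau}{m-1}.\tag{3}$$
By induction, it remains to treat $m=2$.

In that case $\tau$ is constant or is a monotone reparametrization of a unit speed geodesic segment $\gamma$. The integral in (3) is then $0$ or $\int|\gamma'^\perp|$, respectively. The latter vanishes if $p$ lies on the complete geodesic containing $\gamma$. Otherwise the angle $\theta$ between $\gamma'$ and $-\nabla r$ is a smooth function with values in $(0,\pi)$. We have $(r\circ\gamma)'=-\cos\theta$ and $|\gamma'^\perp|=\sin\theta$, so (1) reads
$$\theta'\sin\theta=(r\circ\gamma)''\ge\sin^2\theta.$$
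Hence $\int|\gamma'^\perp|=\int\sin\theta\le\int\theta'\le\pi$. ∎

## §3. Vector bundles and the Chern character

For a connected finite-dimensional CW complex $K$, the group $\widetilde{KO}(K)$ consists of the stable isomorphism classes of real vector bundles over $K$. We use two standard facts about a *finite* complex $K$ (see [2]):

- the groups $\widetilde{KO}^{\,i}(K)$ are finitely generated;
- the Chern character $\operatorname{ch}\colon KU(K)\otimes\mathbb Q\to H^{\mathrm{even}}(K;\mathbb Q)$ is an isomorphism, where $KU$ denotes complex K-theory.

For a real bundle $\xi$ over $K$ and $k\ge1$, put
$$s_k(\xi)=(2k)!\,\operatorname{ch}_{2k}(\xi\otimes\mathbb C)\in H^{4k}(K;\mathbb Q).$$
This is a Newton polynomial, with integer coefficients, in the Chern classes of $\xi\otimes\mathbb C$. Thus it takes integer values on integral cycles. It is natural and additive in $\xi$, and it vanishes on trivial bundles. For odd $j$ we have $\operatorname{ch}_j(\xi\otimes\mathbb C)=0$, because $\xi\otimes\mathbb C$ is isomorphic to its conjugate.

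**Lemma 3.1.** *Let $K$ be a finite connected complex. Let $z_1,\dots,z_q$ be integral singular cycles, of degrees $4k_1,\dots,4k_q$, whose classes form a basis of $\bigoplus_{k\ge1}H_{4k}(K;\mathbb Q)$. Then the homomorphism*
$$\Phi\colon\widetilde{KO}(K)\to\mathbb Z^q,\qquad\Phi(\xi)=\big(\langle s_{k_i}(\xi),z_i\rangle\big)_{i=1}^q,$$
*has finite kernel.*

*Proof.* Let $\xi$ be a bundle of rank $\ell$ with $\Phi(\xi)=0$. Then all $s_k(\xi)$ vanish, so $\operatorname{ch}(\xi\otimes\mathbb C)=\ell$. Hence $[\xi\otimes\mathbb C]-\ell$ has finite order in $KU(K)$. Forgetting the complex structure, we see that $2([\xi]-\ell)$ has finite order in $KO(K)$. Thus $\ker\Phi$ lies in the torsion subgroup of the finitely generated abelian group $\widetilde{KO}(K)$. ∎

The next lemma is needed only for Theorem 1.2. It plays the role of [4, Lemma 3.4].

**Lemma 3.2.** *Let $K$ be a countable connected finite-dimensional complex such that $\widetilde{KO}(K)$ is countable. Then the restriction $\widetilde{KO}(K)\to\widetilde{KO}(L)$ is injective for some finite connected subcomplex $L$.*

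*Proof.* Exhaust $K$ by finite connected subcomplexes $K_1\subset K_2\subset\cdots$. Milnor's exact sequence [11] is
$$0\to{\varprojlim}^1\,\widetilde{KO}^{-1}(K_j)\to\widetilde{KO}(K)\to\varprojlim\widetilde{KO}(K_j)\to0.$$
By a theorem of Gray [7], the $\varprojlim^1$ of a sequence of countable abelian groups is zero or uncountable. Here it must be zero, so $\widetilde{KO}(K)\cong\varprojlim\widetilde{KO}(K_j)$.

Give each $\widetilde{KO}(K_j)$ the discrete topology. The inverse limit is then a countable, completely metrizable group. By Baire's theorem it has an isolated point, so it is discrete. The kernels of the restrictions to the $K_j$ form a neighborhood basis of $0$, so one of them is trivial. ∎

## §4. A bound on characteristic numbers

For a singular chain $z=\sum n_j\sigma_j$ we write $\|z\|=\sum|n_j|$. Pushing forward by a continuous map does not increase $\|z\|$.

**Proposition 4.1.** *For all $n\ge2$ and $k\ge1$ there is a constant $C(n,k)$ with the following property. If $N$ is a complete $n$-manifold with $-\Lambda\le\sec\le-1$, then every integral singular $4k$-cycle $z$ in $N$ satisfies*
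$$|\langle s_k(TN),z\rangle|\le C(n,k)\,\Lambda^{2k}\,\|z\|.$$

*Proof.* Let $\Omega$ be the curvature form of the Levi-Civita connection. By Chern–Weil theory [12, Appendix C], the value of $s_k(TN)$ on a smooth cycle is the integral over that cycle of the closed form
$$\omega=(-1)^k(2\pi)^{-2k}\operatorname{tr}(\Omega^{2k}).$$

An algebraic curvature tensor on $\mathbb R^n$ is determined by its sectional curvatures. So $\max|\sec|$ is a norm on the finite-dimensional space of such tensors. It follows that the components of the curvature tensor of $N$ in any orthonormal frame are at most $C_1(n)\Lambda$ in absolute value. The components of $\omega$ are universal homogeneous polynomials of degree $2k$ in these, so $|\omega|\le C_2(n,k)\Lambda^{2k}$ at every point.

Write $z=\sum n_j\sigma_j$. By 2.1 and Lemma 2.2,
$$|\langle s_k(TN),z\rangle|=\Big|\sum_jn_j\int_{\operatorname{str}\sigma_j}\omega\Big|\le\pi\,C_2(n,k)\,\Lambda^{2k}\,\|z\|.\qquad∎$$

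## §5. Main results

In the following theorem the complex need not be aspherical, and the maps are arbitrary.

**Theorem 5.1.** *Let $K$ be a finite connected complex and put $d=\sum_{k\ge1}2k\dim H_{4k}(K;\mathbb Q)$. Consider the bundles $f^*TN$, where $N$ is a complete $n$-manifold with $a\le\sec\le b<0$ and $f\colon K\to N$ is continuous. These bundles represent at most $C(a/b)^d$ elements of $\widetilde{KO}(K)$, where $C$ depends only on $K$ and $n$.*

*Proof.* After rescaling we may assume that $-\Lambda\le\sec\le-1$, where $\Lambda=a/b\ge1$. Choose $z_1,\dots,z_q$ and $\Phi$ as in Lemma 3.1, and put $C_i=C(n,k_i)\|z_i\|$.

The $i$-th coordinate of $\Phi(f^*TN)$ is the integer $\langle s_{k_i}(TN),f_*z_i\rangle$. By Proposition 4.1 its absolute value is at most $C_i\Lambda^{2k_i}$. Hence the number of classes $f^*TN$ is at most
$$|\ker\Phi|\prod_{i=1}^q\big(2C_i\Lambda^{2k_i}+1\big)\ \le\ \Big(|\ker\Phi|\prod_{i=1}^q(2C_i+1)\Big)\Lambda^d.\qquad∎$$

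*Proof of Theorem 1.1.* Let $K$ be a finite aspherical complex with fundamental group $\Gamma$. Each $N\in\mathcal M_{a,b,\Gamma,n}$ is aspherical, so we can choose a homotopy equivalence $f_N\colon K\to N$ with homotopy inverse $g_N$.

Suppose that $f_N^*TN$ and $f_{N'}^*TN'$ are stably isomorphic, and put $h=f_{N'}\circ g_N\colon N\to N'$. Then $h^*TN'=g_N^*f_{N'}^*TN'$ is stably isomorphic to $g_N^*f_N^*TN\cong TN$, so $h$ is a tangential homotopy equivalence. The number of tangential homotopy types is thus at most the number of classes $f_N^*TN$ in $\widetilde{KO}(K)$, and Theorem 5.1 applies. ∎

*Proof of Theorem 1.2.* We may assume that $\mathcal M_{a,b,\Gamma,n}$ is nonempty. Triangulating one of its members gives a countable finite-dimensional $K(\Gamma,1)$, which we call $K$. Choose homotopy equivalences $f_N\colon K\to N$ as above, and take $L\subset K$ as in Lemma 3.2.

By Theorem 5.1, applied to the maps $f_N|_L$, the classes $f_N^*TN$ have only finitely many restrictions to $L$. Restriction is injective, so there are only finitely many such classes in $\widetilde{KO}(K)$. We conclude as in the previous proof. ∎

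## §6. Almost constant curvature

*Proof of Theorem 1.3.* Let $N$ be a complete $n$-manifold with $-1-\varepsilon\le\sec\le-1$. On $TN\oplus\mathbb R$ consider the connection
$$D_U(Y,u)=\big(\nabla_UY+uU,\ Uu+\langle U,Y\rangle\big),$$
which for hyperbolic manifolds is the familiar flat connection of the hyperboloid model. A direct computation gives its curvature:
$$R^D(U,V)(Y,u)=\big(R(U,V)Y+\langle V,Y\rangle U-\langle U,Y\rangle V,\ 0\big).$$
The first entry is an algebraic curvature tensor with sectional curvatures $\sec+1\in[-\varepsilon,0]$. Since $s_k(TN\oplus\mathbb R)=s_k(TN)$, we may use $D$ in place of $\nabla$ in the proof of Proposition 4.1. This gives, for every integral $4k$-cycle $z$ in $N$,
$$|\langle s_k(TN),z\rangle|\le C(n,k)\,\varepsilon^{2k}\,\|z\|.\tag{4}$$

Fix finitely many integral cycles $z_i$ in $K(\Gamma,1)$, of degrees $4k_i$, that span the groups $H_{4k}(\Gamma;\mathbb Q)$ with $0<4k\le n$. Choose $\varepsilon>0$ so that $C(n,k_i)\,\varepsilon^{2k_i}\|z_i\|<1$ for all $i$.

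Let $N\in\mathcal M_{-1-\varepsilon,-1,\Gamma,n}$, and let $f\colon K(\Gamma,1)\to N$ be a homotopy equivalence. By (4), the integers $\langle s_{k_i}(TN),f_*z_i\rangle$ are all zero. Hence $s_k(TN)=0$ for every $k\ge1$, and so $\operatorname{ch}(TN\otimes\mathbb C)=n$. By Newton's identities the rational Chern classes of $TN\otimes\mathbb C$ vanish in positive degrees, and therefore so do the rational Pontrjagin classes of $N$. ∎
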